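# The η excitation of the doped negative-U Hubbard model without the assumption of superconductivity

Claude

*Autonomous unpublished manuscript*

## Abstract

The η particle of the Hubbard model gives a pole in the density response, provided that the doped ground state is superconducting. We derive the resonance without this assumption on the square and cubic lattices ($d=2,3$), for small doping $\delta$ and $t/|U|\lesssim\delta$. A Lee–Yang theorem combined with the $SO(4)$ symmetry shows that a pairing field of order $J\delta^{2d}$, where $J=4t^2/|U|$, already produces an order parameter $m$ of order one. The density spectrum then has a peak at $U-2\mu$, with relative width $O(\delta^{2d-2})$ and weight asymptotically at least $4m^2/\delta$. If the field is replaced by an equally weak infinite-range interaction that preserves $SO(4)$, the gauge symmetry breaks spontaneously and the peak is a delta function. The limit in which both regulators vanish at fixed doping is not treated.

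## I. INTRODUCTION

On a bipartite lattice the Hubbard model has a pseudospin $SU(2)$ symmetry in addition to spin rotations [1,2]. Zhang [3] deduced from it a collective mode, the η particle, with charge two, momentum $Q=(\pi,\dots,\pi)$ and energy $\omega_0=U-2\mu$. Demler, Zhang, Bulut and Scalapino [4] studied how this mode enters the density spectrum of the negative-$U$ model. Their central result is a pole at $\omega_0$ with residue $4m^2/\delta$, where $\delta=1-n$ and $m=\langle c_\downarrow c_\uparrow\rangle$. The mode has since been recognized as a massive Nambu–Goldstone boson [5]. These results on the density spectrum are conditional, since they say nothing unless $m\neq0$.

Here we prove the existence of the resonance at finite doping without assuming superconductivity. The small parameter is

$$g=(\omega_0/J)^2+(t/U)^2,\qquad J=4t^2/|U|. \tag{1}$$

We first derive sum rules which keep the η peak under control in a pairing field $b$. The peak is sharp when $bJ\ll\omega_0^2$. We then bound the fluctuations of the pairing and of the charge order, and compare the model with the Heisenberg antiferromagnet. This gives $m\ge m_0>0$ for fields as small as $b\sim Jg^d$, which is deep inside the range where the peak is sharp. Finally we trade the field for an $SO(4)$-invariant interaction of the same size and obtain the exact pole.

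Superconductivity of the negative-$U$ model has so far been proved only where the residue formula does not apply. Shen and Qiu [6] treated lattices with unequal sublattices, at fillings where $\omega_0=0$. Mishra and Senthilkumar [7] recently proved it at strong coupling on $\mathbb Z^d$, using for $d=2$ the bootstrap theorem of Chadha et al. [8]. Their result is restricted to half filling, where $\omega_0=\delta=0$. We know of no earlier proof of the resonance in the doped model.

Several of our tools are borrowed. Sum-rule bounds on Goldstone modes go back to Wagner [9], and the infrared method to Refs. [10,11]. The Lee–Yang property of Appendix A is a form of the real stability used in Ref. [7], and we prove it by the method of Lieb and Sokal [12]. The use of zero-free regions to bound correlations is also classical [13]. The new step is to rotate the doping into the imaginary part of a pairing field. This lets the Lee–Yang theorem control the charge channel away from half filling.

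Throughout, $C$ and $c$ are positive constants that depend only on $d$.

## II. EXACT SUM RULES FOR THE η PARTICLE

Consider a periodic lattice of even side $L$ with $N=L^d$ sites, and let

$$H=K+U\sum_x n_{x\uparrow}n_{x\downarrow}-\mu\sum_x n_x,\qquad K=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),$$

with $U<0$. Put $\epsilon_x=e^{iQ\cdot x}$ and $\Delta_x=c_{x\downarrow}c_{x\uparrow}$. The pseudospin and its staggered version are

$$T_x^+=\epsilon_x\Delta_x^\dagger,\qquad T_x^3=\tfrac12(n_x-1),\qquad \mathbf M_x=\epsilon_x\mathbf T_x .$$

Symbols without a site index denote sums over the lattice. Thus $\eta^\dagger=T^+$, $M_x^1=\frac12(\Delta_x+\Delta_x^\dagger)$, and $2M^3=\rho_Q$ is the density at momentum $Q$. Let $u_x$ project on single occupancy of the site $x$. Up to a constant,

$$H=K+D+\omega_0T^3,\qquad D=\tfrac12|U|\sum_xu_x .$$

Both $K$ and $D$ commute with $\mathbf T$ [2]. We take $\omega_0>0$ and add a pairing field $b>0$:

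$$H_b=H-bM^1,\qquad [H_b,\eta^\dagger]=\omega_0\eta^\dagger+\tfrac b2\rho_Q. \tag{2}$$

Averages refer to the zero-temperature limit of the Gibbs state, which is real and translation invariant. We write it as a vector $|0\rangle$, purifying it if the ground state is degenerate. We set $m=\langle\Delta_x\rangle$ and $\delta=1-\langle n_x\rangle$. The density spectrum and its first moment are

$$S(d\omega)=\frac1N\sum_n|\langle n|\rho_Q|0\rangle|^2\,\delta(\omega-E_{n0})\,d\omega,\qquad F=\int\omega\,S(d\omega).$$

Let $E_0$ be the ground-state energy of $H_b$. Equation (2) and its adjoint give

$$(H_b-E_0-\omega_0)\,\eta^\dagger|0\rangle=\tfrac b2\rho_Q|0\rangle,\qquad (H_b-E_0+\omega_0)\,\eta|0\rangle=-\tfrac b2\rho_Q|0\rangle .$$

Hence $S$ has no weight exactly at $\omega_0$. Moreover $\rho_Q|0\rangle$ determines $\eta|0\rangle$, and it determines $\eta^\dagger|0\rangle$ up to a component of energy $\omega_0$. We insert these vectors into $\langle[\rho_Q,\eta^\dagger]\rangle=2mN$ and $\langle[\eta,\eta^\dagger]\rangle=N\delta$. The undetermined component drops out of the first commutator and contributes positively to the second, so

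$$b\int\frac{\omega\,S(d\omega)}{\omega^2-\omega_0^2}=2m,\qquad b^2\omega_0\int\frac{\omega\,S(d\omega)}{(\omega^2-\omega_0^2)^2}\le\delta. \tag{3}$$

Let $W(\zeta)$ be the weight of $S$ in the window $\omega_0<\omega\le(1+\zeta)\omega_0$. In the first integral, frequencies below the window contribute negatively, and those above it contribute at most $F/(2\zeta\omega_0^2)$. By the Schwarz inequality and the second sum rule, the window contributes at most $b^{-1}[(1+\zeta)\,\delta\,W(\zeta)]^{1/2}$. Therefore

$$W(\zeta)\ \ge\ \frac{1}{(1+\zeta)\,\delta}\left(2m-\frac{bF}{2\zeta\omega_0^2}\right)_+^2 . \tag{4}$$

This is our **first theorem**. It holds for every $L$ and every $\zeta>0$. Only the commutator (2) was used, so any pseudospin-invariant interaction may be added to $H$. If $m$ stays positive as $b\to0$, we recover the pole of Refs. [3,4]. The Schwarz inequality applied to (3) over all frequencies also gives

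$$F\ge4m^2\omega_0/\delta. \tag{5}$$

We shall need a bound on first moments. Assume $\omega_0,b\le J$. Any operator $X$ that changes the parity of $n_x$ obeys $|\langle X\rangle|\le2\|X\|\langle u_x\rangle^{1/2}$. Comparing the ground state with the empty lattice therefore gives $\frac12|U|\langle u_x\rangle\le Ct\langle u_x\rangle^{1/2}+CJ$, so that $\langle u_x\rangle\le C(t/U)^2$.

Now take

$$O=\sum_x\phi_xM^a_x,\qquad -1\le\phi_x\le1,\quad a\in\{1,2,3\}.$$

This operator commutes with $D$. Each bond contributes to $[O,[K,O]]$ a parity-changing term of norm at most $Ct$, and the field terms contribute at most $C(\omega_0+b)N$ in total. Thus

$$\langle[O,[H_b,O]]\rangle\le CJN,\qquad\text{and in particular}\quad F\le CJ. \tag{6}$$

## III. LEE–YANG THEORY OF THE PSEUDOSPIN FLUCTUATIONS

### A. Formalism

For complex pair sources define

$$Z(z,w)={\rm Tr}\,\exp\Big(-\beta\Big[H-\sum_x(z_x\Delta_x^\dagger+w_x\Delta_x)\Big]\Big).$$

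Appendix A shows that, for every $U<0$, every real $\mu$ and every $\beta>0$,

$$Z(z,w)\ne0\quad\text{if all }\ {\rm Re}\,z_x>0,\ {\rm Re}\,w_x>0. \tag{7}$$

A source $p_xM^1_x+p'_xM^2_x$ corresponds to $z_x=\frac12(p_x-ip'_x)$ and $w_x=\frac12(p_x+ip'_x)$.

A source for the charge order $M^3_x$ is not of this form. However, a pseudospin rotation by $\pi/2$ about the first axis leaves $K$, $D$ and $M^1_x$ unchanged and maps $T_x^3$ to $T_x^2$. It transforms

$$H-\sum_x(p_xM^1_x+p'_xM^3_x)\ \longrightarrow\ K+D-\sum_x\big[p_xM^1_x+(p'_x-\omega_0\epsilon_x)M^2_x\big].$$

The right side is the model with $\mu=U/2$ and

$$z_x=\tfrac12(p_x-ip'_x+i\omega_0\epsilon_x),\qquad w_x=\tfrac12(p_x+ip'_x-i\omega_0\epsilon_x). \tag{8}$$

The doping enters only the imaginary parts, so it does not shrink the zero-free region.

### B. Bound on the fluctuations

By (7) and (8), the function ${\cal Z}(\xi)={\rm Tr}\,e^{-\beta(H_b-\xi O)}$ has no zeros in the disc $|\xi|<b$, for any of the three components $a$. The Trotter formula and Hölder's inequality give

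$${\rm Re}\ln\frac{{\cal Z}(\xi)}{{\cal Z}(0)}\le\beta|\xi|\,\|O\|\le\tfrac12\beta bN .$$

If an analytic function vanishes at the origin and has real part at most $R$ in this disc, its second Taylor coefficient is at most $2R/b^2$ in modulus (Borel–Carathéodory). Hence the static susceptibility obeys

$$\chi_O=\beta^{-1}(\ln{\cal Z})''(0)\le2N/b .$$

All terms in the spectral representation of $\chi_O$ are nonnegative. Letting $\beta\to\infty$, we see that the spectral measure $S_O$ of $(O-\langle O\rangle)|0\rangle$ has no weight at $\omega=0$, and that $\int\omega^{-1}S_O(d\omega)\le N/b$. Its first moment is bounded by (6). The Schwarz inequality then yields

$$\langle O^2\rangle-\langle O\rangle^2\le CN\,(J/b)^{1/2}. \tag{9}$$

This is our **second theorem**. It holds at any $U<0$ with $\omega_0,b\le J$, for pairing and charge fluctuations alike.

Let $\lambda_k=\sum_i(1-\cos k_i)$. We measure the order on the length scale $1/q$ by

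$$A(q)=\frac1{N^2}\sum_{a=1}^3\ \sum_{k:\ \lambda_k<q^2}\Big\langle\Big|\sum_xe^{ik\cdot x}M^a_x\Big|^2\Big\rangle,\qquad 0<q\le1 .$$

The mean values are $\langle\mathbf M_x\rangle=(m,0,-\epsilon_x\delta/2)$, so they contribute exactly $m^2$. For large $L$ the sum contains at most $Cq^dN$ momenta. Applying (9) to $\phi_x=\cos k\cdot x$ and $\phi_x=\sin k\cdot x$ gives

$$A(q)\le m^2+Cq^d(J/b)^{1/2}. \tag{10}$$

Thus order of any pseudospin component on the scale $1/q$ forces $m\neq0$ once $b\gg Jq^{2d}$.

### C. Comparison of pairing and charge order

Let $e(\mathbf B)$ be the ground-state energy per site of $H-\mathbf B\cdot\mathbf M$. By gauge symmetry it suffices to consider $\mathbf B=B(\cos\alpha,0,\sin\alpha)$ with $B>0$.

The corresponding partition function is entire in $\alpha$. A translation by one site shows that it is even, and a gauge transformation shows that it is invariant under $\alpha\to\pi-\alpha$. It is therefore an entire function of $s=\sin^2\alpha$, and its order in $s$ is at most $1/2$.

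In (8) we now have $2z_x=Be^{-i\alpha}+i\omega_0\epsilon_x$ and $2w_x=Be^{i\alpha}-i\omega_0\epsilon_x$. So there are no zeros for $|{\rm Re}\,\alpha|<\pi/2$, and all zeros $s_j$ lie in $[1,\infty)$. By Hadamard's theorem the partition function is a positive constant times $\prod_j(1-s/s_j)$. On $0\le s\le1$ it is largest at $s=0$. Letting $\beta\to\infty$, we obtain

$$e(\mathbf B)\ge e(|\mathbf B|,0,0). \tag{11}$$

A field of given magnitude gains the most energy when it is a pure pairing field.

## IV. MAPPING TO THE HEISENBERG ANTIFERROMAGNET

### A. Strong-coupling transformation

Let $H_A=\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y$ be the spin-$\frac12$ antiferromagnet, with ground-state energy $E_A$. Put $\sigma_x=\epsilon_xS^3_x$. Gaussian domination [10,11] states that, for every real function $h_x$ with zero sum,

$$H_A\ \ge\ E_A+\sum_xh_x\sigma_x-\tfrac12\,h\cdot(-\nabla^2)^{-1}h. \tag{12}$$

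Here $-\nabla^2$ is the lattice Laplacian, with eigenvalues $2\lambda_k$.

For small $\theta=t/|U|$, Appendix B provides a number-conserving unitary $e^Y$ such that

$$e^Y(K+D)e^{-Y}\ \ge\ J\sum_{\langle xy\rangle}\big(\mathbf T_x\cdot\mathbf T_y-\tfrac14\big)-CJ\theta^2N. \tag{13}$$

In states without singly occupied sites the two sides agree to within $CJ\theta^2N$. In addition, $\|e^{-Y}M^a_xe^Y-M^a_x\|\le C\theta$.

From $e^Y|0\rangle$ we construct a state $\langle\cdot\rangle'$ of spins $\frac12$. On an empty or doubly occupied site the spin is the pseudospin, and a singly occupied site is replaced by a completely mixed spin. Products of $\mathbf S_x$ on distinct sites then have the same averages as the corresponding products of $\mathbf T_x$.

Let $\varepsilon=(\langle H_A\rangle'-E_A)/N$ be the excess energy of this state. We bound $E_0$ from below by (13). We bound it from above by the trial state $e^{-Y}\Phi$, where $\Phi$ is the singlet ground state of $H_A$. This gives

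$$\varepsilon\le\frac{\omega_0\delta}{2J}+\frac bJ+C\theta^2 .$$

On the other hand, (12) with $h_x=-2d\delta\,\epsilon_x$ gives $\varepsilon\ge d\delta^2/2$. Combining the two inequalities,

$$\tfrac12d\,\delta^2\le\varepsilon\le C(g+b/J). \tag{14}$$

Define $A'(q)$ like $A(q)$, but with $\epsilon_x\mathbf S_x$ in the state $\langle\cdot\rangle'$. The restriction to $\lambda_k<q^2$ is an orthogonal projection, so the unitary changes $A^{1/2}$ by at most $C\theta$. The passage to spins changes only the on-site correlations, which adds at most $Cq^d$ to $A$. Hence

$$A'(q)^{1/2}\le A(q)^{1/2}+C\theta+Cq^{d/2}. \tag{15}$$

### B. Order in states of low energy

The state $\langle\cdot\rangle'$ is not the ground state of $H_A$. We therefore need an infrared bound that holds for any spin state of small excess energy $\varepsilon$.

We may average the state over spin rotations and lattice symmetries, since this changes neither $\varepsilon$ nor $A'$. Put

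$$G(k)=\frac1N\Big\langle\Big|\sum_xe^{ik\cdot x}\sigma_x\Big|^2\Big\rangle',\qquad \frac{A'(q)}3=\frac1N\sum_{\lambda_k<q^2}G(k).$$

Let $p=\langle\sigma_x\sigma_y\rangle'$ for nearest neighbors. Comparison with the Néel state gives $\frac1{12}-\frac{\varepsilon}{3d}\le p\le\frac14$. Appendix C shows that, for any even function $\nu_k\ge0$ vanishing at $k=0$ and $k=Q$,

$$\frac1N\sum_k\nu_k\Big(1-\frac{\nu_k}{4\lambda_k}\Big)G(k)\le\varepsilon+\frac1N\sum_k\nu_kr_k,\qquad r_k=\Big(\frac{p\,\lambda_{k+Q}}{2\lambda_k}\Big)^{1/2}. \tag{16}$$

For $d=3$ we follow Ref. [11] and use the sum rule $p=N^{-1}\sum_k(1-\lambda_k/3)G(k)$. Choose $\nu_k=\frac15q^2(1-\lambda_k/3)_+$ for $\lambda_k\ge q^2$, and $\nu_k=0$ otherwise. Then $1-\nu_k/4\lambda_k\ge19/20$. The integral which appears on the right of (16) is known [14]:

$$\int\frac{d^3k}{(2\pi)^3}\Big(\frac{\lambda_{k+Q}}{\lambda_k}\Big)^{1/2}\Big(1-\frac{\lambda_k}3\Big)_+\simeq0.35<0.36 .$$

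For large $L$ we obtain

$$\frac{A'(q)}3\ge p-\frac{20}{19}\Big[0.36\sqrt{p/2}+\frac{5\varepsilon}{q^2}\Big].$$

The right side increases with $p$ in the allowed range, and it exceeds $0.005$ when $\varepsilon/q^2$ is small enough.

For $d=2$ we use Corollary 1.3 of Ref. [7], which rests on the computer-assisted theorem of Ref. [8]. It concerns the translation-invariant states of minimal energy density on $\mathbb Z^2$, averaged over spin rotations, symmetries of the square and time reversal. In every such state, the measure with Fourier coefficients $\langle\sigma_0\sigma_x\rangle$ has an atom at $k=0$ of weight at least $\gamma_*=0.00076$.

Fix a small $q_1$. Any sequence of averaged states with $\varepsilon\to0$ and $L\to\infty$ has a subsequence converging to such a minimizer; time reversal does not affect $G$. Consequently $A'(q_1)/3\ge\gamma_*/2$ whenever $\varepsilon$ is small and $L$ is large. For $q<q_1$ we apply (16) with $\nu_k=q^2$ on $q^2\le\lambda_k<q_1^2$ and $\nu_k=0$ elsewhere. This gives

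$$\frac{A'(q_1)-A'(q)}3\le\frac43\Big(\frac\varepsilon{q^2}+Cq_1\Big),$$

which is below $\gamma_*/4$ if $q_1$ and $\varepsilon/q^2$ are small.

In both dimensions we have thus found constants $\gamma,c_0>0$ such that, for $0<q\le1$ and $L\ge L_0(q)$,

$$\varepsilon\le c_0q^2\quad\Longrightarrow\quad A'(q)\ge\gamma. \tag{17}$$

## V. THE η RESONANCE IN THE DOPED MODEL

### A. Weak pairing field

Take $b=b_*=\kappa Jg^d$, with a constant $\kappa$ to be chosen, and let $g$ be so small that $b_*\le Jg$. By (14) we have $\varepsilon\le Cg$, with $C$ independent of $\kappa$. Hence (17) applies with $q^2=Cg/c_0$. Combining it with (15) and (10),

$$\gamma^{1/2}\le\big(m^2+C\kappa^{-1/2}\big)^{1/2}+Cg^{1/2}.$$

We first choose $\kappa$ large and then $g$ small, which gives $|m|\ge m_0=\frac12\gamma^{1/2}$. The ground-state energy is concave and even in $b$, so $m$ is nonnegative and nondecreasing for $b>0$.

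We have proved our **third theorem**. *For $d=2,3$ there are positive constants $g_0,\kappa,m_0$ such that, if $\omega_0>0$, $g\le g_0$ and $L$ is sufficiently large,*

$$m\ge m_0\qquad\text{for all }\ b\ge b_*=\kappa Jg^d. \tag{18}$$

*At $b=b_*$ the doping and the density spectrum satisfy, for every $\zeta>0$,*

$$c\,\frac{\omega_0}J\le\delta\le Cg^{1/2},\qquad W(\zeta)\ge\frac{4m^2}{(1+\zeta)\,\delta}\Big(1-\frac{Cg^dJ^2}{\zeta\,\omega_0^2}\Big)_+^2 . \tag{19}$$

Equation (19) follows by inserting (18) and (6) into (4) and (5), and from (14).

The resonance is therefore sharp throughout the range $(t/|U|)^d\ll\omega_0/J\ll1$. For $t/|U|\le\omega_0/J$ the result is particularly simple. The energy $\omega_0$ lies between two constant multiples of $J\delta$, and the field is of order $J\delta^{2d}$. Any window with $\delta^{2d-2}\ll\zeta\ll1$ contains a weight of at least $(1-o(1))\,4m^2/\delta$. Since $F\le CJ$, this peak carries a fixed fraction of the entire first moment of the density spectrum at $Q$.

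### B. Spontaneously broken symmetry

The field $b_*$ breaks the gauge symmetry explicitly. We now replace it by an interaction,

$$H^{(v)}=H-\frac vN\,\mathbf M\cdot\mathbf M,\qquad \frac{2b_*}{m_0}\le v\le J. \tag{20}$$

The added term is $SO(4)$ invariant and does not distinguish pairing from charge order. In particular $\eta^\dagger$ is still an exact eigenoperator with energy $\omega_0$. We study $H^{(v)}-bM^1$, taking $L\to\infty$ first and $b\to0$ afterwards. Let $e_v(b)$ be its ground-state energy per site.

We use the approximating Hamiltonian theorem [15]. It applies to an interaction $-(v/N)\sum_a(M^a)^2$ when the norms of the $M^a$, of their mutual commutators and of their commutators with $H$ are $O(N)$. It states that the free energy per site is then given by minimizing over a c-number field, up to an error that vanishes as $N\to\infty$. The entropy per site is bounded, so the same holds for the ground-state energy:

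$$e_v(0)=\min_{\mathbf B}\Big[e(\mathbf B)+\frac{|\mathbf B|^2}{4v}\Big]+o(1). \tag{21}$$

By (11) there is a minimizer of the form $(B_L,0,0)$ with $B_L\ge0$.

Equation (18) gives $e(0)-e(B,0,0)\ge m_0(B-b_*)$ for $B\ge b_*$. The choice $B=2vm_0$ therefore lowers the bracket in (21) below $e(0)$ by at least

$$vm_0^2-m_0b_*\ge\tfrac12vm_0^2 .$$

The gain at the minimizer is at most $B_L/2$, because $\|M^1\|=N/2$. Hence $B_L\ge vm_0^2$.

Next we use the operator inequality $-(v/N)\mathbf M\cdot\mathbf M\le-BM^1+NB^2/4v$ with $B=B_L-b$. It gives

$$e_v(b)\le e(B_L,0,0)+\frac{(B_L-b)^2}{4v}.$$

By concavity of $e_v$, the order parameter obeys

$$m\ge\frac{e_v(0)-e_v(b)}b\ge\frac{m_0^2}2-\frac b{4v}-o(1).$$

Equations (4) and (5) remain valid for $H^{(v)}$. So does the bound $F\le CJ$, since the new term and its double commutator with $\rho_Q$ have norms at most $CvN$. We now let $L\to\infty$ and $b\to0$ in (4), along any subsequences on which $m$, $\delta$ and $S$ converge, and then let $\zeta\to0$.

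The result is our **fourth theorem**. *For $d=2,3$, $\omega_0>0$ and $g\le g_0$, the Hamiltonian (20) breaks the gauge symmetry spontaneously, and its density spectrum has a delta function exactly at $\omega_0$:*

$$m\ge\tfrac12m_0^2,\qquad \delta\ge c\,\omega_0/J,\qquad S(\{\omega_0\})\ge\frac{4m^2}{\delta}. \tag{22}$$

This is the pole of Refs. [3,4] with its hypothesis proved. For $t/|U|\le\omega_0/J$, the required coupling is only $v\sim J(\omega_0/J)^{2d}$.

## VI. SUMMARY AND CONCLUSIONS

For the lightly doped, strongly attractive Hubbard model on the square and cubic lattices we have established the following, with no assumption about the ground state.

1) A pairing field of order $Jg^d$ produces a superconducting order parameter of order one. For $t/|U|\le\omega_0/J$ this field is smaller than the doping energy $J\delta^2$ by a factor $\delta^{2d-2}$.

2) In the same regime the η particle has energy of order $J\delta$. It appears in the density spectrum as a peak of vanishing relative width and weight of order $1/\delta$.

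3) An equally weak $SO(4)$-invariant interaction leads to spontaneous superconductivity and to an exact η pole.

We have not proved that the doped Hubbard model is superconducting when $b$ and $v$ are both zero. That would require control of the phase stiffness on lengths beyond $g^{-1/2}$, which the comparison with the antiferromagnet does not supply. Our results on the weight are lower bounds, at zero temperature and momentum $Q$, and the constants are not numerically useful. The case $d=2$ relies on Refs. [7,8], while the case $d=3$ is independent of them.

## Appendix A: Proof of the Lee–Yang property

Divide $\beta$ into $P$ steps of length $\tau$, and let ${\cal N}=\sum_xn_x$. Give each site and step its own pair of variables, and define

$${\cal P}(z,w)={\rm Tr}\prod_{j=1}^P\Big[e^{-\tau(K-\mu{\cal N})}\prod_x(1+z_{xj}\Delta_x^\dagger)(1+w_{xj}\Delta_x)\Big].$$

We write the Fock space as a product of two spinless Fock spaces [16]. After the unitary transformation $(-1)^{{\cal N}_\uparrow({\cal N}_\uparrow-1)/2}$ we have $\Delta_x^\dagger=a_x^\dagger\otimes a_x^\dagger$, and the free propagator acts identically on the two factors. The coefficient of $\prod_Iz\prod_{I'}w$ is thus the square of a spinless free-fermion trace.

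By Wick's theorem this trace vanishes unless $|I|=|I'|$, and then it equals $\pm Z_0\det\Gamma_{I'I}$. Here $Z_0>0$ is the spinless partition function and $\Gamma$ is the real matrix of ordered contractions. With $\hat z$ and $\hat w$ denoting diagonal matrices, the Cauchy–Binet formula gives

$${\cal P}=Z_0^2\det(1+\hat w\Gamma\hat z\Gamma^T)=Z_0^2\,\det\hat w\,\det(\hat w^{-1}+\Gamma\hat z\Gamma^T).$$

If all variables have positive real part, the last matrix has a positive definite Hermitian part. So ${\cal P}\neq0$ there.

We next show that this property survives the operation $1+y\,\partial_z\partial_w$, with $y\ge0$, on one pair of variables. Fix the other variables in the right half plane and write

$${\cal P}=a_0+a_1z+(a_2+a_3z)w .$$

If $a_3=0$ nothing changes. Otherwise $a_2+a_3z$ is the limit of ${\cal P}/w$ as $w\to+\infty$. By Hurwitz's theorem it has no zero with ${\rm Re}\,z>0$, so ${\rm Re}(a_2/a_3)\ge0$. For ${\rm Re}\,z>0$, the zero $w_0(z)$ of ${\cal P}$ has ${\rm Re}\,w_0\le0$. The zero of ${\cal P}+ya_3$ is

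$$w_0(z)-\frac{y}{z+a_2/a_3},$$

whose real part is again nonpositive.

We apply this operation with $y=\tau|U|$ to every pair, and then set $z_{xj}=\tau z_x$ and $w_{xj}=\tau w_x$. Each site factor becomes

$$1+\tau\big(z_x\Delta_x^\dagger+w_x\Delta_x+|U|n_{x\uparrow}n_{x\downarrow}\big)+O(\tau^2).$$

As $P\to\infty$ the trace converges to $Z(z,w)$, locally uniformly. Since $Z>0$ for real $z=w$, Hurwitz's theorem gives (7).

## Appendix B: Strong-coupling estimate

We use the standard canonical transformation [17] and keep track of its errors. Split the hopping on each bond into parts $K^0$ and $K^\pm$ which change $\sum_xu_x$ by $0$ and $\pm2$. Put $Y=(K^+-K^-)/|U|$. Then $[Y,D]=-K^+-K^-$, and Taylor's formula gives

$$e^Y(K+D)e^{-Y}=D+K^0+R_2+R_3+R_4,\qquad R_2=\frac{[K^+,K^-]}{|U|}+[Y,K^0].$$

For $j=2,3$, the operator $R_j$ is a sum of $O(N)$ local terms. Each contains $j$ hops and has norm at most $C|U|\theta^j$. The remainder obeys $\|R_4\|\le C|U|\theta^4N\le CJ\theta^2N$. The bound on $e^{-Y}M_x^ae^Y-M^a_x$ follows from $\|[Y,M_x^a]\|\le C\theta$.

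For a Hermitian local term $X$, let $\Pi$ be the product of the $1-u_x$ over its support. For any $s>0$,

$$X\ge\Pi X\Pi-\frac{\|X\|^2}{s|U|}-(s|U|+\|X\|)(1-\Pi). \tag{B1}$$

For the terms of $R_3$ we have $\Pi X\Pi=0$, because three hops change the parity of the particle number on a sublattice. In $R_2$, only two hops on the same bond survive the projection. They give $J(\mathbf T_x\cdot\mathbf T_y-\frac14)\Pi$, which differs from $J(\mathbf T_x\cdot\mathbf T_y-\frac14)$ by $\frac14J(1-\Pi)$. A bond term of $K^0$ annihilates the range of $\Pi$, so it is bounded below by $-Ct(1-\Pi)$.

On summing (B1), the constants add up to at most $CJ\theta^2N/s$. The terms in $1-\Pi$ add up to at most $C(s|U|+t)\sum_xu_x$, which is dominated by $D$ for a fixed small $s$ and small $\theta$. This proves (13). In a state without singly occupied sites only the terms $\Pi X\Pi$ and $R_4$ contribute, which gives the matching upper bound.

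## Appendix C: Infrared bound for states of low energy

The idea is to measure the $\sigma_x$ weakly and then choose the field in (12) according to the outcome. Related uses of measurements appear in Refs. [7,18].

Let $\hat\alpha\ge0$ and $\hat\vartheta$ be real symmetric convolution operators, with Fourier multipliers $\alpha_k$ and $\vartheta_k$, and let $\vartheta_0=0$. We use the measurement operators

$$(2\pi)^{-N/4}\exp\big(-\tfrac14|y-\hat\alpha^{1/2}\sigma|^2\big),\qquad y\in\mathbb R^N .$$

The outcome $y$ equals $\hat\alpha^{1/2}\sigma$ plus independent Gaussian noise of unit variance. Averaged over outcomes, the measurement multiplies the matrix element between configurations $\sigma$ and $\sigma'$ by $\exp[-\frac18(\sigma-\sigma')\cdot\hat\alpha(\sigma-\sigma')]$.

The diagonal part of $H_A$ is unaffected. The exchange term on a bond has average $-2p$, and it changes $\sigma$ by the same amount $\pm1$ at both ends. Using $p>0$ and $1-e^{-x}\le x$, we find that the mean energy rises by at most

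$$\tfrac12p\sum_k\alpha_k\lambda_{k+Q}=\sum_k\alpha_k\lambda_kr_k^2 .$$

In the state conditioned on $y$ we apply (12) with $h=\hat\vartheta y$. Averaging over $y$ gives

$$N\varepsilon+\sum_k\alpha_k\lambda_kr_k^2\ \ge\ \sum_k\Big[\vartheta_k\alpha_k^{1/2}G(k)-\frac{\vartheta_k^2\,(\alpha_kG(k)+1)}{4\lambda_k}\Big].$$

Where $\nu_k>0$ we choose $\alpha_k=\nu_k/(2\lambda_kr_k)$ and $\vartheta_k=(2\nu_k\lambda_kr_k)^{1/2}$, and elsewhere we set both to zero. The result is (16).
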